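\documentclass[pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Exponentially accurate trajectories for many-body interactions and losses in an optical lattice clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collisions in an optical lattice clock are described by a many-body master equation with mode-dependent spin couplings, two-body losses and cubic corrections. Its standard solution, the truncated Wigner approximation, has a systematic error that falls only as a power of the atom number $N$. We construct a Markov jump process on $N$ single-atom matrices, with positive rates, no trajectory weights and no time step, and prove that it reproduces few-body observables beyond all orders in $1/N$. At fixed mean-field interaction strength and interrogation time, the error is $O(e^{-cN})$ for couplings of bounded rank and $O(e^{-c\sqrt N})$ for arbitrary couplings of order $1/N$. This holds for any pulse sequence and any excitation inhomogeneity. The error stays below every power of $1/N$ up to times of order $\ln N$, at a cost of $O(N^{5/2}\ln N)$ per trajectory. For Ising and collective interactions we also give an exact formula for the Ramsey fringe contrast with losses, valid for all atom numbers and dark times.
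\end{abstract}

\maketitle

\section{Introduction}

Optical lattice clocks owe their stability to the simultaneous interrogation of many atoms. The same atoms collide, and with coherence times of seconds even weak collisions shift the resonance and reduce the fringe contrast. Measurements with spin-polarized $^{171}$Yb and $^{87}$Sr have identified elastic and inelastic $p$-wave collisions \cite{Lemke,Ludlow,Bishof} and have resolved correlations that mean-field theory misses \cite{Martin}.

Rey \textit{et al.} \cite{Rey} described these observations with a master equation for spins attached to frozen motional modes. For collective couplings they integrated it numerically for $N\le 50$. For the general case they used the truncated Wigner approximation (TWA), which averages mean-field trajectories over random initial conditions. They tested the TWA against solvable cases but gave no bound on its error.

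Trajectory methods have since developed in two directions. The first comprises the discrete TWA \cite{DTWA}, its dissipative versions \cite{Huber,Singh,Mink,Hosseinabadi}, and recent systematic and cluster formulations \cite{Timofeev,Vahedi}. All of these truncate the equation of motion. The second comprises the positive-$P$ and stochastic mean-field methods \cite{Drummond,Carusotto,Lacroix}, including versions with non-Hermitian single-atom density matrices \cite{Chuchurka,Ferrier}. These are formally exact, but their trajectories can run away and produce systematic errors known as boundary terms \cite{Gilchrist,Deuar}. Few-mode examples indicate that such errors become negligible for weak nonlinearity \cite{Gilchrist}. We know of no bound on them for a general many-spin model.

Rigorous results come from other techniques. Expansions to any fixed order in $1/N$ exist for permutation-symmetric systems \cite{Paul}. Cluster expansions treat Hamiltonians of bounded degree, at a cost polynomial in the inverse error with an exponent that grows with time \cite{Wild}. They have recently been extended to all-to-all Hamiltonians, for local observables at constant time and constant accuracy \cite{Lutz}, and for global observables below a fixed time threshold \cite{Huang}.

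In this paper we solve the master equation of Ref.~\cite{Rey} by trajectories whose systematic error is provably smaller than every power of $1/N$. The solution includes mode-dependent elastic and inelastic collisions, collective cubic terms, one-body losses, inhomogeneous pulses and interactions during the pulses. It needs no permutation symmetry and holds up to times that grow with $N$. To our knowledge no earlier trajectory method for such models has this guarantee.

Two ideas are borrowed. The use of products of non-Hermitian matrices comes from the stochastic methods above. The representation of a complex probability by a positive distribution in the complex plane is due to Salcedo \cite{Salcedo} and Weingarten \cite{Weingarten}. What we add is a process with small bounded jumps that generates the interactions exactly, and a proof that its runaway trajectories are rare and can be discarded. The argument also applies to other driven open spin systems with long-range couplings.

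Section II presents the model and rewrites its interactions. Section III defines the trajectories and states the error bound, and Sec.~IV applies it to the clock. Section V treats long dark times in two special cases. Section VI compares the result with Wigner methods, and Sec.~VII concludes. Appendixes 1 and 2 prove the two estimates used in Sec.~III.

\section{Many-body dynamics during clock interrogation}

\subsection{Spin model and losses}

We follow Ref.~\cite{Rey} and set $\hbar=1$. Each initially populated mode $j=1,\dots,N$ holds an atom in the clock state $g$ or $e$, or is empty ($0$). The Hamiltonian is
\begin{equation}
\hat H=\sum_j \hat h_j(t)+\sum_{j\ne k}\Big[J^\perp_{jk}\,\vec S_j\cdot\vec S_k+\chi_{jk}\hat S^z_j\hat S^z_k+C_{jk}\hat S^z_j\hat n_k\Big]+\sum_{i=0}^3a_i\hat N_e^{3-i}\hat N_g^{i}.
\label{H}
\end{equation}
Here $\hat h_j=-\delta\hat S^z_j-\Omega_j(t)\hat S^y_j$, $\hat n_k$ is the occupation of mode $k$, and $\hat N_{e,g}$ are the total populations. The cubic terms describe virtual motional excitations.

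Each unordered pair of modes has the jump operators $|00\rangle\langle ee|$ and $|00\rangle(\langle eg|\pm\langle ge|)/\sqrt2$, with rates $\Gamma^{ee}_{jk}$, $\Gamma^{eg}_{jk}$ and $\Lambda^{eg}_{jk}$ respectively. One-body losses have jump operators $|0\rangle\langle e|$ and $|0\rangle\langle g|$, with rates $\Gamma^e$ and $\Gamma^g$. No coherence develops between different sets of occupied modes. Fermionic ordering signs therefore cancel between bra and ket, and the modes act as distinguishable three-level systems.

\subsection{General form of the master equation}

We consider $N$ sites of dimension $d$, a product initial state $\bigotimes_j\rho_j(0)$, and $\dot\rho=\cL(t)\rho$ with
\begin{equation}
\cL(t)=\sum_j\big(-i[\hat h_j(t),\,\cdot\,]+\mathcal D_j\big)+\cL_{\rm int},\qquad \cL_{\rm int}=\sum_{2\le|Z|\le p}\cL_Z .
\label{L}
\end{equation}
Each $\mathcal D_j$ is a Lindblad generator on site $j$, and each $\cL_Z$ is a Lindblad generator, possibly with a Hamiltonian part, on the set of sites $Z$. The $\hat h_j(t)$ are piecewise constant and of any size. For the clock, $d=p=3$.

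We write $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\diamond$ for the operator, trace, Hilbert--Schmidt and diamond norms. The propagator $\cU(t',t)$ is a quantum channel, so it does not increase the trace norm of any operator.

Two parameters control the result. The first is a mean-field rate $\mu>0$ such that
\begin{equation}
\|\mathcal D_j\|_\diamond+\sum_{Z\ni j}\|\cL_Z\|_\diamond\le\mu\quad\text{for all }j .
\label{mu}
\end{equation}
To define the second, we write the interactions as a combination of product maps close to the identity,
\begin{equation}
\cL_{\rm int}=\int d\nu(x)\,c_x\bigotimes_j\big(1+\cB^x_j\big).
\label{dec}
\end{equation}
Here $\nu$ is a positive measure of finite mass $|\nu|$ and $|c_x|=1$. The $\cB_j^x$ are linear single-site maps with $\|\cB^x_jA\|_1\le\beta^x_j\|A\|_1$. We say that the model has effective atom number $N_*$ if, for all $x$ and $j$,
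\begin{equation}
\sum_k\beta^x_k\le1,\qquad \beta^x_j\le\frac1{N_*},\qquad \int d\nu(x)\,(\beta^x_j)^2\le\frac{\mu}{N_*}.
\label{cond}
\end{equation}

\subsection{Effective atom number of the clock}

The pair interactions and pair losses are a sum of a fixed number of terms
\begin{equation}
\sum_{j\ne k}K_{jk}\,\mathcal E_j\mathcal F_k .
\label{pair}
\end{equation}
In each, $K$ is a numerical multiple of one of the coupling matrices, and $\mathcal E,\mathcal F$ are maps $A\mapsto PAQ$ with $\|P\|,\|Q\|\le1$. For example, let $\hat c=|0\rangle\langle e|$. The $e$-$e$ losses give three terms with $\mathcal F=\mathcal E$. One has $\mathcal EA=\hat cA\hat c^\dagger$ and $K=\Gamma^{ee}/2$. The other two have $\mathcal EA=\hat c^\dagger\hat cA$ or $A\hat c^\dagger\hat c$, and $K=-\Gamma^{ee}/4$.

Take any factorization $K_{jk}=\sum_lu_{jl}v_{kl}$ valid for $j\neq k$, and put
\[
b_{jl}=|u_{jl}|+|v_{jl}|,\qquad s_l=\max\Big\{\sum_jb_{jl},\;N_*\max_jb_{jl}\Big\}.
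\]
Let $x=(l,\varphi,\varphi')$, where $l$ has mass $s_l^2$ and the two phases are uniform, and set
\begin{equation}
\cB^x_j=\frac{e^{i\varphi}u_{jl}\,\mathcal E+e^{i\varphi'}v_{jl}\,\mathcal F}{s_l},\qquad c_x=e^{-i(\varphi+\varphi')}.
\end{equation}
The phase average in Eq.~(\ref{dec}) keeps only the terms with one $\mathcal E$ and one $\mathcal F$, and so gives Eq.~(\ref{pair}) exactly. With $\beta_j^x=b_{jl}/s_l$, the first two conditions in Eq.~(\ref{cond}) hold. The contribution to the integral in the third is $\sum_lb_{jl}^2$. The measures belonging to different terms are added.

We take $N$ large at fixed mean-field strength $\mu_0$, and distinguish two cases.

(a) \emph{Bounded rank.} Each $K$ has a factorization with a fixed number $R$ of terms and $|u_{jl}|,|v_{jl}|\le\sqrt{\mu_0/N}$. With $N_*=N$ we get $\sum_lb_{jl}^2\le4R\mu_0/N$ and $\sum_ls_l^2\le4RN\mu_0$. Collective couplings are of this kind. So are the couplings in a one-dimensional box, where the $s$-wave elements are constant and the $p$-wave elements are proportional to the sum of the squared mode numbers.

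(b) \emph{Arbitrary mode dependence.} We assume only $|K_{jk}|\le\mu_0/N$. Set $K_{jj}=0$, $u_{jl}=K_{jl}N^{1/4}/\sqrt{\mu_0}$ and $v_{kl}=\delta_{kl}\sqrt{\mu_0}N^{-1/4}$. With $N_*=\sqrt N$ we get $\sum_lb_{jl}^2\le2\mu_0/\sqrt N$ and $\sum_ls_l^2\le4N^{3/2}\mu_0$.

In both cases we take $\Gamma^{e},\Gamma^g\le\mu_0$ and $|a_i|\le\mu_0/N^2$. When the cubic terms are expanded over sites, coinciding indices give one-body terms and collective pair terms. The rest is a fixed number of terms $K\sum\mathcal E_j\mathcal F_k\mathcal G_l$, summed over distinct $j,k,l$, with $|K|\le\mu_0/N^2$. For these we use three uniform phases and
\[
\cB^x_j=\frac{e^{i\varphi}\mathcal E+e^{i\varphi'}\mathcal F+e^{i\varphi''}\mathcal G}{3N},\qquad c_x=\frac K{|K|}e^{-i(\varphi+\varphi'+\varphi'')},
\]
with mass $27N^3|K|\le27N\mu_0$. Then $\beta^x_j=1/N$, and the contribution to the third condition is at most $27\mu_0/N$.

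Equations (\ref{mu})--(\ref{cond}) therefore hold with $\mu$ a fixed multiple of $\mu_0$, and with
\begin{equation}
\text{(a)}\quad N_*=N,\ \ |\nu|=O(N\mu);\qquad\qquad\text{(b)}\quad N_*=\sqrt N,\ \ |\nu|=O(N^{3/2}\mu).
\label{cases}
\end{equation}

\section{Trajectory solution of the master equation}

\subsection{Interactions as random kicks}

A trajectory is a list $A=(A_1,\dots,A_N)$ of complex $d\times d$ matrices of unit trace. It represents the operator $\Phi(A)=\bigotimes_jA_j$. For a given $x$ define
\begin{equation}
\alpha_j=\tr\cB_j^xA_j,\qquad W_x=\prod_j(1+\alpha_j),\qquad\Delta^x_j=\frac{\cB^x_jA_j-\alpha_jA_j}{1+\alpha_j}.
\end{equation}
The $\Delta^x_j$ are traceless, and $\bigotimes_j(1+\cB^x_j)A_j=W_x\Phi(A+\Delta^x)$. Trace preservation gives $\int d\nu\,c_xW_x=\tr\cL_{\rm int}\Phi(A)=0$. Hence
\begin{equation}
\cL_{\rm int}\Phi(A)=\int d\nu(x)\,c_xW_x\big[\Phi(A+\Delta^x)-\Phi(A)\big].
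\label{complex}
\end{equation}
If all $\|A_j\|_1\le5/4$ and $N_*\ge24$, then $|\alpha_j|\le\frac54\beta_j^x$, and Eq.~(\ref{cond}) gives
\begin{equation}
|W_x|\le e^{5/4}<4,\qquad\|\Delta_j^x\|_1\le\frac{5/4+25/16}{1-5/96}\,\beta^x_j\le3\beta_j^x .
\label{sizes}
\end{equation}

Equation (\ref{complex}) has the form of a jump process, except that its rates are complex. To make them positive, take a complex number $w$ with $|w|\le1/2$ and draw $\zeta=2e^{i\vartheta}$ from the density
\begin{equation}
\wp_w(\vartheta)=\frac1{2\pi}\Big[1+2\,{\rm Re}\,\frac w{\zeta-1}\Big].
\label{density}
\end{equation}
This density is nonnegative because $|\zeta-1|\ge1$. The expansion $1/(\zeta-1)=\sum_{n\ge1}\zeta^{-n}$ shows that it is normalized and that $\E\,\zeta^n=w$ for every $n\ge1$. Thus, for any polynomial $f$,
\begin{equation}
\E f(\zeta)-f(0)=w\,[f(1)-f(0)].
\label{bern}
\end{equation}
On polynomials, $\zeta$ behaves as a coin that shows $1$ with the complex probability $w$. We apply this to $f(\zeta)=\Phi(A+\zeta\Delta^x)$ with $w=c_xW_x/8$ and obtain
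\begin{equation}
\cL_{\rm int}\Phi(A)=8\int d\nu(x)\,\E_\zeta\big[\Phi(A+\zeta\Delta^x)-\Phi(A)\big].
\label{gen}
\end{equation}
The right side is the generator of an ordinary Markov process. Nothing has been truncated, and the cubic terms are included. In diffusion methods such terms call for higher-order noises \cite{Plimak}. Markov chains on a fixed operator frame generally carry signs and weights \cite{Frame}, which are absent here.

\subsection{Sampling procedure}

Let $\hat O$ be an operator on a set $X$ of $m$ sites, to be evaluated at time $T$. Define
\begin{equation}
\lambda=4p\mu,\qquad r(t)=\frac1p\,e^{-\lambda(T-t)},
\end{equation}
and assume
\begin{equation}
N_*\ge12\,p\,e^{\lambda T}.
\label{hyp}
\end{equation}
Let ${\rm dist}(A_j)$ be the trace-norm distance from $A_j$ to the set of density matrices. One trajectory is generated as follows.
\begin{enumerate}
\item Start from $A_j(0)=\rho_j(0)$. Between kicks, evolve each matrix by the linear equation $\dot A_j=-i[\hat h_j,A_j]+\mathcal D_jA_j$.
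\item Kicks occur at the constant Poisson rate $8|\nu|$. At a kick, draw $x$ from $\nu/|\nu|$, then draw $\zeta$ from Eq.~(\ref{density}) with $w=c_xW_x/8$. Replace every $A_j$ by $A_j+\zeta\Delta^x_j$.
\item If some ${\rm dist}(A_j)$ exceeds $r(t)/2$ after a kick at time $t$, discard the trajectory and record $O_{\rm tr}=0$.
\item Otherwise continue to time $T$ and record $O_{\rm tr}=\tr\big[\hat O\bigotimes_{j\in X}A_j(T)\big]$.
\end{enumerate}
The evolution between kicks is a channel and cannot increase ${\rm dist}(A_j)$. A surviving trajectory thus always has ${\rm dist}(A_j)\le r(t)/2\le1/4$, so Eq.~(\ref{sizes}) applies. A kick moves $A_j$ by at most $6/N_*$, which by Eq.~(\ref{hyp}) is at most $r(0)/2$. Even at the moment of a discard, therefore,
\begin{equation}
{\rm dist}(A_j)\le r(t)\quad\text{for all }j.
\label{domain}
\end{equation}

\subsection{Error bound}

\noindent\textbf{Theorem.} \textit{Assume Eqs.~(\ref{L})--(\ref{cond}) and (\ref{hyp}), and let $P_{\rm d}$ be the probability that a trajectory is discarded. For every product initial state and every operator $\hat O$ on $m$ sites,}
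\begin{align}
\big|\E\,O_{\rm tr}-\tr[\hat O\rho(T)]\big|&\le\Big(1+\frac1p\Big)^m\|\hat O\|\,P_{\rm d},\label{main1}\\
P_{\rm d}&\le2N\exp\Big[-\frac{N_*\,e^{-2\lambda T}}{5184\,p\,d}\Big].\label{main2}
\end{align}

To prove Eq.~(\ref{main1}), consider the signal that the exact dynamics would produce from the input $\Phi(A)$ at time $t$,
\begin{equation}
F_t(A)=\tr\big[\hat O\,\cU(T,t)\Phi(A)\big].
\end{equation}
We have $\partial_t\cU(T,t)=-\cU(T,t)\cL(t)$. By step 1 and Eq.~(\ref{gen}), the generator of the process maps $\Phi(A)$ to $\cL(t)\Phi(A)$. The two contributions to the mean rate of change of $F_t(A(t))$ cancel. Let $t_*$ be the time of the discard, or $T$ if there is none. Up to $t_*$ the matrices and the jump rate are bounded, so Dynkin's formula gives
\begin{equation}
\tr[\hat O\rho(T)]=\E\,F_{t_*}(A(t_*))=\E\,O_{\rm tr}+\E\big[F_{t_*}(A(t_*))\,\mathbf 1_{\rm discarded}\big].
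\label{boundary}
\end{equation}

The last term is the boundary term of the method. The direct estimate $|F_t|\le\|\hat O\|(1+r)^N$ is of no use, because it grows faster with $N$ than the bound (\ref{main2}) decays. In Appendix 1 we show that, on the whole domain (\ref{domain}),
\begin{equation}
|F_t(A)|\le(1+1/p)^m\|\hat O\|,
\label{analytic}
\end{equation}
independently of $N$. Equations (\ref{boundary}) and (\ref{analytic}) give Eq.~(\ref{main1}). Equation (\ref{main2}) is proved in Appendix 2.

Equation (\ref{main2}) has a simple origin. On average the kicks produce the mean-field motion, which keeps density matrices physical. A discard requires many small kicks to add up to a large deviation from that motion. Equation (\ref{main1}) is also useful alone, since the discarded fraction can be estimated during a calculation and then bounds its systematic error.

\section{Ramsey interrogation: Mode-dependent couplings}

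We now combine the theorem with Eq.~(\ref{cases}). At fixed $\mu_0T$ and $m$ there is a constant $c>0$ such that, for large $N$,
\begin{equation}
\frac{\big|\E\,O_{\rm tr}-\langle\hat O(T)\rangle\big|}{\|\hat O\|}\le
\begin{cases}e^{-cN}&\text{for bounded rank,}\\ e^{-c\sqrt N}&\text{for arbitrary mode dependence.}\end{cases}
\label{clock}
\end{equation}
The time may also grow with $N$. For $0<\gamma<1$ and
\begin{equation}
T\le\frac{1-\gamma}{2\lambda}\ln N_*,
\label{window}
\end{equation}
Eq.~(\ref{hyp}) holds at large $N$, and $P_{\rm d}\le2N\exp[-N_*^\gamma/(5184\,pd)]$. This is still smaller than every power of $1/N$.

The detuning and the Rabi frequencies do not enter these bounds, so the pulses may be long and arbitrarily inhomogeneous. The atom number, fringe contrast and density shift are functions of averages with $m=1$, and the spin noise needs $m\le2$. Averages over thermal mode occupations and atom numbers are linear, so the error of such an average is at most the average of the errors.

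To estimate the cost, we count a random draw or an operation on one site as elementary. A trajectory has on average at most $8|\nu|T$ kicks, each of cost $O(N)$. For a fixed number of pulses and $\mu T\gtrsim1$, the cost per trajectory is $O(N^2\mu T)$ in case (a) and $O(N^{5/2}\mu T)$ in case (b). Besides the couplings, only $O(N)$ numbers are stored.

Since $|O_{\rm tr}|\le(5/4)^m\|\hat O\|$, a statistical error $\varepsilon\|\hat O\|$ requires $O(\varepsilon^{-2})$ trajectories. Throughout the window (\ref{window}), any accuracy $\varepsilon$ above the systematic error is therefore reached with
\[
O\big(\varepsilon^{-2}N^{5/2}\ln N\big)
\]
operations. The exponents depend neither on the time nor on the accuracy.

The construction in case (b) also covers power-law couplings. Put $\Xi_n=\max_j\sum_k|K_{jk}|^n$, and choose $u_{jl}=K_{jl}\Xi_2^{-1/4}$ and $v_{kl}=\delta_{kl}\Xi_2^{1/4}$. Then $\sum_lb_{jl}^2\le2\sqrt{\Xi_2}$, so we may take $\mu\propto\Xi_1$ and $N_*=\Xi_1/\sqrt{\Xi_2}$. Reference~\cite{Rey} proposed $\Xi_1^2\approx N\Xi_2$ as an approximate criterion for the TWA. The same ratio controls our error, and it need only grow as some power of $N$. This is so for couplings that decay as $|{\bf r}|^{-\alpha}$ on a $D$-dimensional lattice with any $\alpha<D$.

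\section{Ramsey interrogation: Long dark times}

The full collapse of the contrast takes a dark time $\tau$ of order $\sqrt N/\mu$, which lies outside the window (\ref{window}). For two cases studied in Ref.~\cite{Rey}, a simpler argument covers all $\tau$ and all $N$. It adapts ideas used for Ising models with one-body decoherence \cite{FossFeig} and for two-mode condensates with losses \cite{Sinatra}. We assume that the first pulse is short, so that the dark time starts from a product state.

\subsection{Ising case}

Let $J^\perp_{jk}=0$ and $\Lambda^{eg}_{jk}=\Gamma^{eg}_{jk}$, where both rates may vanish. All other parameters are arbitrary. The two $e$-$g$ jump operators can then be replaced by $|00\rangle\langle eg|$ and $|00\rangle\langle ge|$. The Hamiltonian is diagonal in the configurations $\{0,g,e\}^N$, and the populations follow a classical loss process.

Single out mode $j$, and let $s$ be a configuration of the others. Write $E(e,s)$ and $E(g,s)$ for the energies, and $R_j(e,s)$ and $R_j(g,s)$ for the total rates of the losses that involve $j$. Consider the operator $|e\rangle\langle g|_j\otimes f(s)$ in the Heisenberg picture. Losses that do not involve $j$ act on $f$ as the generator $\mathcal Q$ of the classical loss process of the other atoms. For losses that involve $j$ the recycling term vanishes, since $\langle0|e\rangle\langle g|0\rangle=0$. The operator thus keeps its form, with $\dot f=(\mathcal Q+V_j)f$ and
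\[
V_j(s)=i\big[E(e,s)-E(g,s)\big]-\tfrac12\big[R_j(e,s)+R_j(g,s)\big].
\]
The Feynman--Kac formula gives
\begin{equation}
\langle\hat S^+_j(\tau)\rangle=\langle\hat S^+_j(0)\rangle\;\E\exp\Big[\int_0^\tau V_j(s(t))\,dt\Big],
\label{FK}
\end{equation}
where $s(0)$ is drawn from the initial populations. The averaged quantity has modulus at most one, and each history has fewer than $N$ jumps. Hence $O(\varepsilon^{-2})$ histories give additive accuracy $\varepsilon$ at any time, with no systematic error.

\subsection{Collective case}

Let all parameters, including the pulse area, be mode independent. Within each set of occupied modes the state is then supported on symmetric spin states, because the Hamiltonian, the summed anticommutator terms and each jump preserve this property. On these states the exchange term is a constant and the singlet jump operator vanishes. The solution is therefore independent of $J^\perp$ and $\Lambda^{eg}$, and we may set $J^\perp=0$ and $\Lambda^{eg}=\Gamma^{eg}$.

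Equation (\ref{FK}) then applies, with $s$ reduced to the numbers of $e$ and $g$ atoms. It solves the model used for the Sr clock in Ref.~\cite{Rey}, including the losses and cubic terms, through the collapse and the revivals.

\section{Comparisons with Wigner methods}

Three collective examples show that the power-law errors of the Wigner methods do occur. All three fall under case (a), where our error is $O(e^{-cN})$.

\subsection{Elastic interactions}

Take $\hat H=\chi(\hat S^z)^2$, all spins initially along $x$, and $\phi=N\chi\tau$ fixed. The exact contrast is $\cos^{N-1}(\chi\tau)$, and the TWA gives $e^{-N\chi^2\tau^2/2}$ \cite{Rey}. The difference is $\phi^2/(2N^2)+O(N^{-3})$.

The discrete TWA reproduces this contrast but not the correlations \cite{Pucci,Sundar}. Its trajectories are
\[
s_j^+(\tau)=\tfrac12(1+iy_j)\exp\Big(i\chi\tau\sum_{k\ne j}z_k\Big),
\]
with independent signs $y_j,z_j=\pm1$. They give $\E\,s_1^+s_2^-=\frac14\cos^2\chi\tau$. The exact value of $\langle\hat S_1^+\hat S_2^-\rangle$ is $1/4$, by permutation symmetry and the conservation of $\hat S^+\hat S^-$ and $\hat S^z$. The error is $\phi^2/(4N^2)+O(N^{-4})$. Any dissipative extension that reduces to the discrete TWA for a closed system has the same error in this example.

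\subsection{Two-body losses}

Prepare all atoms in $e$, keep only the $e$-$e$ losses, and fix $N\Gamma^{ee}\tau$. In the TWA of Ref.~\cite{Rey}, $N_e$ starts at $N$ on every trajectory and obeys $\dot N_e=-\Gamma^{ee}N_e^2$. Its variance is zero.

The exact dynamics is classical pair annihilation. To leading order in the system-size expansion \cite{vanKampen}, the variance obeys $\dot\Sigma=-4\Gamma^{ee}N_e\Sigma+2\Gamma^{ee}N_e^2$. The solution is
\[
\Sigma=\tfrac23N(\xi-\xi^4),\qquad\xi=(1+N\Gamma^{ee}\tau)^{-1}.
\]
With losses, this TWA therefore misses the variance of $N_e/N$ at order $1/N$, the first order beyond mean-field theory.

\section{Conclusions}

We have given a trajectory solution of the many-body master equation of an optical lattice clock and proved a bound on its error. The power-law error of the TWA is replaced by an exponential or stretched-exponential one, for mode-dependent elastic and inelastic collisions and arbitrary pulses. The cost remains a fixed low power of the atom number.

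The theorem has three limitations. Its constants are far from optimized, so it is a statement about large $N$ and gives no information for the few tens of atoms per site considered in Ref.~\cite{Rey}. It covers times of order $\ln N$ in mean-field units. Small samples and longer times are covered only in the cases of Sec.~V. Finally, it takes the frozen-mode master equation as given. We have not tested the method numerically.

The logarithmic window comes from the rate $\lambda$, which allows for unstable mean-field motion. Whether stable motion permits a window that grows as a power of $N$, for general couplings, remains open.

\section*{Appendix 1: Dependence of the signal on a product input}

Here we prove Eq.~(\ref{analytic}), using only Eqs.~(\ref{L}) and (\ref{mu}). The estimate is in the spirit of Lieb--Robinson bounds for multiple commutators \cite{Bru}. For single sites, the seminorms below are those underlying the quantum Lipschitz constant of Ref.~\cite{DePalma}.

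For a set of sites $S$, let $\mathcal V_S$ be the space of operators $Y$ with $\tr_jY=0$ for every $j\in S$. Define
\[
n_S(t)=\sup\big\{|\tr[\hat O\,\cU(T,t)Y]|:\ Y\in\mathcal V_S,\ \|Y\|_1\le1\big\}.
\]
At the final time, $n_S(T)\le\|\hat O\|$ if $S\subseteq X$, and $n_S(T)=0$ otherwise.

On the domain (\ref{domain}), write $A_j=\sigma_j+D_j$ with $\sigma_j$ a density matrix, $\tr D_j=0$ and $\|D_j\|_1\le r(t)$. Expand the product $\Phi(A)$. The term with $D_j$ exactly on the sites of $S$ lies in $\mathcal V_S$ and has trace norm at most $r(t)^{|S|}$. Therefore
\begin{equation}
|F_t(A)|\le\sum_Sn_S(t)\,r(t)^{|S|}.
\label{Fsum}
\end{equation}

\textbf{1. Inequality for $n_S$.} Let $\cU^S$ be the propagator obtained by deleting all $\cL_Z$ with $Z\cap S\ne\emptyset$. It is a channel. It preserves $\mathcal V_S$, because for $j\in S$ the partial trace $\tr_j$ annihilates the one-body term on $j$ and commutes with all remaining terms. Duhamel's formula reads
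\begin{equation}
\cU(T,t)=\cU^S(T,t)+\int_t^Tds\;\cU(T,s)\sum_{Z\cap S\ne\emptyset}\cL_Z\,\cU^S(s,t).
\label{duh}
\end{equation}

Let $\mathcal R_i$ be the channel that resets site $i$ to a fixed state, and let $Z=\{i_1,\dots,i_k\}$. Trace preservation gives $\mathcal R_{i_1}\cdots\mathcal R_{i_k}\cL_Z=0$. By telescoping,
\[
\cL_ZY=\sum_{l=1}^k\mathcal R_{i_1}\cdots\mathcal R_{i_{l-1}}(1-\mathcal R_{i_l})\,\cL_ZY .
\]
If $Y\in\mathcal V_S$, the $l$th term lies in $\mathcal V_{(S\setminus Z)\cup\{i_l\}}$ and has trace norm at most $2\|\cL_Z\|_\diamond\|Y\|_1$. Equation (\ref{duh}) then gives
\begin{equation}
n_S(t)\le n_S(T)+2\int_t^Tds\sum_{Z\cap S\ne\emptyset}\|\cL_Z\|_\diamond\sum_{i\in Z}n_{(S\setminus Z)\cup\{i\}}(s).
\end{equation}
This is a finite system with nonnegative coefficients. Iterating it shows that $n_S(T-u)\le\bar n_S(u)$, where the $\bar n_S\ge0$ solve
\[
\frac{d\bar n_S}{du}=2\sum_{Z\cap S\ne\emptyset}\|\cL_Z\|_\diamond\sum_{i\in Z}\bar n_{(S\setminus Z)\cup\{i\}},\qquad \bar n_S(0)=\|\hat O\|\,\mathbf 1_{S\subseteq X}.
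\]

\textbf{2. Generating function.} For $z\ge0$ let $G(z,u)=\sum_S\bar n_S(u)z^{|S|}$, so that $G(z,0)=\|\hat O\|(1+z)^m$. In $\partial_uG$, fix $Z$ and $i\in Z$, and sum separately over $S\cap Z$ and $S\setminus Z$. The sum over the nonempty sets $S\cap Z$ gives $(1+z)^{|Z|}-1$. The sum over $S\setminus Z$ is at most $\sum_{S'\ni i}\bar n_{S'}z^{|S'|-1}$. Summing over $Z\ni i$ with Eq.~(\ref{mu}), and then over $i$, we find
\[
\partial_uG\le2\mu\big[(1+z)^p-1\big]\partial_zG .
\]
For $z\le1/p$ we have $(1+z)^p-1\le e^{pz}-1\le2pz$, and so $\partial_uG\le\lambda z\,\partial_zG$. It follows that $G(e^{-\lambda u}/p,u)$ does not increase with $u$. Together with Eq.~(\ref{Fsum}),
\[
|F_t(A)|\le G\big(r(t),T-t\big)\le G(1/p,0)=(1+1/p)^m\|\hat O\| .
\]

\section*{Appendix 2: Probability of a discard}

Here we prove Eq.~(\ref{main2}).

\textbf{1. Drift and noise.} Take the partial trace of Eq.~(\ref{gen}) over all sites except $j$. This shows that a surviving trajectory obeys
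\begin{equation}
dA_j=-i[\hat h_j,A_j]\,dt+f_j(A)\,dt+dM_j,\qquad f_j(A)=\mathcal D_jA_j+\sum_{Z\ni j}\tr_{Z\setminus\{j\}}\cL_Z\bigotimes_{k\in Z}A_k .
\label{sde}
\end{equation}
The martingale $M_j$ is the sum of the kicks minus its compensator. By Eqs.~(\ref{cond}) and (\ref{sizes}), its jumps have Hilbert--Schmidt norm at most $6\beta^x_j\le6/N_*$. Their mean square per unit time is at most
\[
8\int d\nu(x)\,(6\beta^x_j)^2\le288\,\mu/N_* .
\]

Let $\rho_j(t)$ be the mean-field solution, that is, the solution of Eq.~(\ref{sde}) without $dM_j$. On a product of density matrices, the mean-field velocity is the initial velocity of the exact one-site marginals, which are density matrices. The velocity thus lies in the tangent cone of this closed convex set. By Nagumo's invariance theorem, every $\rho_j(t)$ remains a density matrix.

\textbf{2. A discard requires large noise.} Put $D_j=A_j-\rho_j$ and $D=\max_j\|D_j\|_1$. Let $t_1$ be the first time at which $D\ge r(t)/2$. No discard occurs before $t_1$, so $P_{\rm d}\le\Pr(t_1\le T)$. Before $t_1$ we have $pD\le1/2$, and Eq.~(\ref{mu}) gives
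\[
\|f_j(A)-f_j(\rho)\|_1\le\mu\big[(1+D)^p-1\big]\le\tfrac43p\mu D=\tfrac13\lambda D .
\]

Let $U_j(t)$ be the unitary generated by $\hat h_j$, and define
\[
y_j=e^{-\lambda t}U_j^\dagger D_jU_j,\qquad\tilde M_j(t)=\int_0^{\min(t,t_1)}e^{-\lambda s}U_j^\dagger\,dM_j\,U_j,\qquad y_*=\frac{e^{-\lambda T}}{2p}.
\]
Then $t_1$ is the first time at which some $\|y_j\|_1\ge y_*$. Up to that time $dy_j=(-\lambda y_j+q_j)\,dt+d\tilde M_j$, with $\|q_j\|_1\le\lambda y_*/3$. Since $y_j(0)=0$,
\[
y_j(t)=\tilde M_j(t)+\int_0^te^{-\lambda(t-s)}\big[q_j(s)-\lambda\tilde M_j(s)\big]ds .
\]
Hence $\|y_j(t)\|_1\le2\sup_{s\le t}\|\tilde M_j(s)\|_1+y_*/3$. Using $\|\cdot\|_1\le\sqrt d\,\|\cdot\|_2$, we conclude that $t_1\le T$ requires, for some $j$,
\begin{equation}
\sup_{t\le T}\|\tilde M_j(t)\|_2\ge\ell\equiv\frac{y_*}{3\sqrt d}=\frac{e^{-\lambda T}}{6p\sqrt d}.
\label{event}
\end{equation}

\textbf{3. Tail of the noise.} We use the hyperbolic-cosine argument of Pinelis \cite{Pinelis}. The accumulated mean square of the jumps of $\tilde M_j$ is at most
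\[
v(t)=\frac{288\mu}{N_*}\int_0^te^{-2\lambda s}ds\le v_*\equiv\frac{36}{pN_*}.
\]
For $\kappa>0$ let $\psi(M)=\cosh(\kappa\|M\|_2)$. Its Hessian is bounded by $\kappa^2\psi(M)$, and $\psi(M+sJ)\le e^{s\kappa\|J\|_2}\psi(M)$. For a jump $J$ with $\kappa\|J\|_2\le1$, Taylor's formula gives
\[
\psi(M+J)-\psi(M)-\nabla\psi(M)\cdot J\le\kappa^2\|J\|_2^2\,\psi(M)\int_0^1(1-s)e^s\,ds\le\kappa^2\|J\|_2^2\,\psi(M).
\]
The gradient term is cancelled by the compensator. Therefore $\psi(\tilde M_j(t))\,e^{-\kappa^2v(t)}$ is a nonnegative supermartingale whenever $\kappa\le N_*/6$. It starts at one, so the maximal inequality bounds the probability of the event (\ref{event}) by
\[
\frac{e^{\kappa^2v_*}}{\cosh\kappa\ell}\le2\,e^{\kappa^2v_*-\kappa\ell}.
\]
The choice $\kappa=\ell/(2v_*)=N_*e^{-\lambda T}/(432\sqrt d)$ is allowed, and gives
\[
2\exp\Big[-\frac{\ell^2}{4v_*}\Big]=2\exp\Big[-\frac{N_*e^{-2\lambda T}}{5184\,p\,d}\Big].
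\]
Summing over the $N$ sites proves Eq.~(\ref{main2}).

\end{document}
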